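# Fusion products of adjoint representations: counterexamples in types E₇ and E₈, and direct proofs in types A and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ravinder's paper *Demazure modules, Chari–Venkatesh modules and fusion products* gives a presentation of $D(1,\theta)^{*m}*V(\theta)^{*n}$ for every simple Lie algebra. We show that it is false in types $E_7$ and $E_8$. In type $E_8$, the graded character of $V(\theta)^{*4}$ even depends on the fusion parameters, contrary to a conjecture of Feigin and Loktev. We prove the theorem in types $A$ and $C$, without the erroneous result on which the published proof relies.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of dimension $d$ with highest root $\theta$. Let $e,f$ be root vectors for $\theta,-\theta$, and write $\xi_s=\xi\otimes t^s$ for $\xi\in\mathfrak g$. Let $D_k=D(1,k\theta)$ be the level one Demazure module, with generator $v$ in grade $0$. Put
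$$V_{i,k}=D_k/\langle f_{2k-i}v\rangle\qquad(0\le i\le k).$$
We also write $\mathfrak g$ for the module $\mathrm{ev}_0V(\theta)$, and $\tau_r$ for the shift of grading by $r$.

Let $M^z$ denote the twist of a $\mathfrak g[t]$-module $M$ by $t\mapsto t+z$. For finite-dimensional graded cyclic modules $M_j$ and distinct $z_j\in\mathbb C$, the product $\bigotimes M_j^{z_j}$ is cyclic. Applying elements of $\mathbf U(\mathfrak g[t])$ of degree at most $r$ to its generator gives a filtration $F^r$. The associated graded module is the *fusion product* [FeL].

The main theorem of [R] makes two assertions, for every $\mathfrak g$, every $k\ge1$ and $0\le i\le k$.

- **(R1)** There is an exact sequence $0\to\tau_{2k+1-i}V_{i,k}\to V_{i,k+1}\to V_{i+1,k+1}\to0$.
- **(R2)** $V_{i,k+1}\cong D_1^{*(k+1-i)}*\mathfrak g^{*i}$.

The aim of this work was a simpler proof of this theorem. **No proof at full strength can exist, because the theorem is false.**

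**Theorem A.** *Let $\mathfrak g=E_8$ and $k\ge3$, or $\mathfrak g=E_7$ and $k\ge4$. Then*
$$\dim V_{2,k+1}>(d+1)^{k-1}d^2 .$$
*Assertion (R1) fails for $i=1$, and (R2) fails for $i=2$ for every choice of parameters.*

Adding further relations cannot repair the presentation in general.

**Theorem B.** *Let $\mathfrak g=E_8$. The graded character of $\mathfrak g^{z_1}*\mathfrak g^{z_2}*\mathfrak g^{z_3}*\mathfrak g^{z_4}$ depends on the parameters. Its value at the four fourth roots of unity differs from its value at a generic $z$ with $\sum z_j=0$.*

On the positive side we prove the following.

**Theorem C.** *In types $A_n$ and $C_n$, assertions (R1) and (R2) hold for all $k$, $i$ and all parameters, and $V_{k,k}\cong\mathfrak g^{*k}$. In every type, (R1) holds for $i=0$ and (R2) holds for $i\le1$.*

The full statement in types $B_n$ ($n\ge3$), $D_n$ ($n\ge4$), $E_6$, $F_4$ and $G_2$ is not decided here.

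### Previous work

Fourier and Littelmann [FoL] proved that $D_k\cong D_1^{*k}$. Chari and Venkatesh [CV] proved (R1) and (R2) for $\mathfrak{sl}_2$. Related results for $\mathfrak{sl}_3$ are in [SRK].

Ravinder's proof is a correct induction from the base case $V_{k,k}\cong\mathfrak g^{*k}$, which he quotes from E. Feigin [F, Corollary 2]. Kus and Littelmann [KL, §3.4] report a gap in Feigin's proof and propose a repair. They check the initial forms of the defining relations of the Demazure module, and infer the same conclusion for the initial form of every relation. But the initial forms of generators of a left ideal need not generate its initial ideal. By Theorem B, the base case itself is false for $E_8$ and $k=4$.

Song and Zeng [SZ] recently found a related phenomenon: the level one vertex algebra of $E_8$ is not classically free. Kanade [Ka] proved that the one of $\mathfrak{sl}_n$ is. We use neither result. Independence of the fusion parameters was conjectured in [FeL] and is listed as open in [KM].

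To my knowledge, Theorems A and B are new, as are the proofs of the base case in §§5–6. The last sentence of Theorem C is an easy consequence of [FoL].

## 2. Reduction to a dimension bound

Let $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$ be the eigenspace decomposition for $\operatorname{ad}\theta^\vee$. Then $\mathfrak g_2=\mathbb Ce$, $\mathfrak g_{-2}=\mathbb Cf$ and $[\mathfrak g_1,f]=\mathfrak g_{-1}$. Extend $\theta$ to a character of $\mathfrak p=\mathfrak g_{\ge0}$ by $[\xi,e]=\theta(\xi)e$.

We use the following standard facts ([FoL, Corollary 1, Theorems A and C] and [CV, §3]).

- $D_k$ is the $\mathfrak g[t]$-submodule of the basic representation $L$ of $\widehat{\mathfrak g}$ generated by the extremal vector of weight $k\theta$.
- As a $\mathfrak g$-module, $D_k\cong(\mathfrak g\oplus\mathbb C)^{\otimes k}$.
- $D_k$ is the universal finite-dimensional module generated by a vector $v$ satisfying
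$$\xi_sv=\delta_{s,0}\,k\theta(\xi)v\quad(\xi\in\mathfrak p,\ s\ge0),\qquad \eta_sv=0\quad(\eta\in\mathfrak g_{-1},\ s\ge k).\tag{1}$$
- For simply laced $\mathfrak g$, $D_k$ is the local Weyl module of highest weight $k\theta$.

The vector $f_{2k-1}v$ is the extremal vector of weight $(k-1)\theta$. Hence
$$V_{1,k}=D_k/D_{k-1},\qquad \dim V_{1,k}=(d+1)^{k-1}d.\tag{2}$$

By Garland's identity [G], $e_1^sf_0^{s+r}v$ is a nonzero multiple of $\sum_{s_1+\dots+s_r=s}f_{s_1}\cdots f_{s_r}v$. Since $f_0^{2k+1}v=0$, we have in $D_k$
$$f_sv=0\quad(s\ge2k),\qquad \sum_{a+b=s}f_af_bv=0\quad(s\ge 2k-1).\tag{3}$$

The next two lemmas condense the valid part of [R].

**Lemma 1.** *For $0\le i\le k$ there is an exact sequence of graded modules*
$$\tau_{2k+1-i}V_{i,k}\xrightarrow{\ \phi\ }V_{i,k+1}\to V_{i+1,k+1}\to0 .$$

*Proof.* Put $N=2k+1-i\ge k+1$. In $V_{i,k+1}$ we have $f_{N+1}v=0$. Applying $\theta^\vee\otimes t$ repeatedly gives $f_sv=0$ for all $s>N$. We must show that $w=f_Nv$ satisfies the relations of $V_{i,k}$.

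For $\xi\in\mathfrak p$, the relation follows from $\xi_sw=f_N\xi_sv+[\xi,f]_{N+s}v$ and from (1) for $k+1$.

For $s\ge2k+1$ we have $\sum_{a+b=s}f_af_bv=0$. Taking $s=2N-1$ leaves $f_{N-1}w=0$, that is, $f_{2k-i}w=0$.

Applying $\mathfrak g_1$ to the same sum gives $\sum_{a+b=s}\eta_af_bv=0$ for all $\eta\in\mathfrak g_{-1}$. Since $\eta$ commutes with $f$, the terms with $a>k$ vanish, and so does $\eta_aw$ for $a>k$. Taking $s=N+k$ leaves $\eta_kw=0$. ∎

**Lemma 2.** *For all parameters, $V_{i,k}$ surjects onto $D_1^{*(k-i)}*\mathfrak g^{*i}$.*

*Proof.* Let $P=\prod_{j\le k}(t-z_j)$. The algebra $\mathfrak p[t]$ acts by scalars on the generator of the tensor product. That generator is killed by $\mathfrak g_{-1}\otimes P\,\mathbb C[t]$ and by $f\otimes P\prod_{j\le k-i}(t-z_j)$. The leading terms of these relations are the relations of $V_{i,k}$. ∎

By (3), $V_{0,k}=D_k$. Together with (2), the lemmas now give the last sentence of Theorem C.

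**Corollary 3.** *If $\dim V_{k,k}\le d^k$ for all $k\ge 1$, then (R1), (R2) and $V_{k,k}\cong \mathfrak g^{*k}$ hold for all $k$, $i$ and all parameters.*

*Proof.* Lemma 1 and induction on $k-i$ give $\dim V_{i,k}\le(d+1)^{k-i}d^i$. So the surjections of Lemma 2 are isomorphisms. Comparing dimensions shows that $\phi$ is injective. ∎

## 3. Proof of Theorem A

Let $\mathfrak g$ be simply laced. Identify the Cartan subalgebra $\mathfrak h$ with its dual so that roots have square length $2$. The Frenkel–Kac construction [FK] gives
$$L=\bigoplus_{\nu}S(\mathfrak h\otimes t^{-1}\mathbb C[t^{-1}])\,|\nu\rangle ,$$
where $\nu$ runs over the root lattice. The vector $|\nu\rangle$ has weight $\nu$ and *energy* $(\nu,\nu)/2$, and $\xi_s$ lowers energy by $s$. The module $D_k$ is generated by $|k\theta\rangle$, so its grade $r$ lies in energy $k^2-r$.

Let $\alpha$ be a root and $\xi$ a Chevalley root vector for $-\alpha$. Then
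$$\sum_s \xi_s z^{-s-1}|\nu\rangle=\pm z^{-(\alpha,\nu)}\exp\Big(-\sum_{n>0}\frac{\alpha_{-n}z^n}{n}\Big)|\nu-\alpha\rangle .$$
With $m=(\alpha,\nu)$, the first two coefficients are
$$\xi_{m-1}|\nu\rangle=\pm|\nu-\alpha\rangle,\qquad \xi_{m-2}|\nu\rangle=\mp\alpha_{-1}|\nu-\alpha\rangle.\tag{4}$$

**Lemma 4.** *If $\nu$ is a sum of $k$ roots, then $|\nu\rangle\in D_k$.*

*Proof.* The set $\{\nu:|\nu\rangle\in D_k\}$ is stable under the Weyl group. By (4), it is also stable under $\nu\mapsto\nu-\alpha$ whenever $(\alpha,\nu)>0$. So it is a saturated set with highest weight $k\theta$, and it contains every dominant weight $\le k\theta$ [H, §13.4]. The dominant conjugate of a sum of $k$ roots is such a weight. ∎

Put $(r,c)=(8,3)$ for $E_8$ and $(r,c)=(7,4)$ for $E_7$. Take vectors $\varepsilon_0,\dots,\varepsilon_r$ with sum zero and $(\varepsilon_a,\varepsilon_b)=\delta_{ab}-\frac1{r+1}$. In a standard model of $E_r$, the roots are
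$$\varepsilon_a-\varepsilon_b\quad(a\neq b)\qquad\text{and}\qquad\pm\sum_{a\in I}\varepsilon_a\quad(|I|=c).$$
For $k\ge c$ set
$$\mu=c\,\varepsilon_0+(k-c)(\varepsilon_0-\varepsilon_1).$$

**Step 1: $\mu$ is not a weight of $D_{k-1}$.** Every root $\gamma$ satisfies $(\varepsilon_0,\gamma)\le1$. So every weight $\nu$ of $D_{k-1}$ satisfies $(\varepsilon_0,\nu)\le k-1$. But $(\varepsilon_0,\mu)=k-\frac c{r+1}>k-1$.

**Step 2: $D_k$ contains $|\mu\rangle$ and $h_{-1}|\mu\rangle$ for all $h\in\mathfrak h$.** Let $I\subset\{1,\dots,r\}$ have $c$ elements, and consider the root $\alpha=-\sum_{a\in I}\varepsilon_a$. Then
$$\mu+\alpha=\sum_{a\in I}(\varepsilon_0-\varepsilon_a)+(k-c)(\varepsilon_0-\varepsilon_1)$$
is a sum of $k$ roots, so $|\mu+\alpha\rangle\in D_k$. Also $(\alpha,\mu)\ge c^2/(r+1)>0$, so $m=(\alpha,\mu+\alpha)\ge2$. For $\nu=\mu+\alpha$, both operators in (4) therefore lie in $\mathfrak g[t]$. Thus $|\mu\rangle$ and $\alpha_{-1}|\mu\rangle$ lie in $D_k$. These roots $\alpha$ span $\mathfrak h$, because $0<c<r$.

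**Step 3: $\phi$ has a kernel.** For $i=1$, the map of Lemma 1 is
$$\phi:\tau_{2k}(D_k/D_{k-1})\to D_{k+1}/D_k .$$
It preserves weights. It sends the generator, of energy $k^2$, to a vector of energy $(k+1)^2-2k=k^2+1$. So it raises energy by exactly $1$.

By Steps 1 and 2, $|\mu\rangle$ has nonzero class in $D_k/D_{k-1}$. Its image under $\phi$ has weight $\mu$ and energy $(\mu,\mu)/2+1$. The only such vectors of $L$ are the $h_{-1}|\mu\rangle$, and by Step 2 they all lie in $D_k$. Hence $\phi(|\mu\rangle)=0$.

Lemma 1 and (2) now give
$$\dim V_{2,k+1}>\dim V_{1,k+1}-\dim V_{1,k}=(d+1)^{k-1}d^2 .$$
This rules out (R1) for $i=1$, whatever maps are used. The right side is the dimension of $D_1^{*(k-1)}*\mathfrak g^{*2}$, so it also rules out (R2) for $i=2$. ∎

## 4. Proof of Theorem B

Let $\mathfrak g=E_8$ and $\mu=3\varepsilon_0$, so that $(\mu,\mu)=8$. Let $z_1,\dots,z_4$ be distinct with sum zero, and put $\sigma=\sum z_j^2$. The fourth roots of unity have $\sigma=0$.

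Write $D_1=\mathfrak g\oplus\mathbb C|0\rangle\subset L$ and $T=\bigotimes_jD_1^{z_j}$. Then $S=\bigotimes_j\mathfrak g^{z_j}$ equals $T/T'$, where $T'$ is spanned by the tensors with at least one factor $|0\rangle$. We show that $\dim(S/F^8S)_\mu$ is not constant in $z$.

**Step 1: the filtration on $T$.** We use the lattice vertex algebra structure of $L$ (see [FB, Chapters 4–5]). Let $\overline L$ be the completion of $L$ by energy, and define $\Phi:T\to\overline L$ by
$$\Phi(a_1\otimes\dots\otimes a_4)=Y(a_1,z_1)\cdots Y(a_4,z_4)|0\rangle .$$
Each component is a rational function with poles only where $z_i=z_j$, and we evaluate it at $z$. The commutator formula
$$[\xi_s,Y(a,z)]=\sum_j\binom sjz^{s-j}Y(\xi_ja,z)$$
shows that $\Phi$ is a $\mathfrak g[t]$-homomorphism. If each $\gamma_j$ is a root or zero, then
$$\Phi\Big(\bigotimes_j|\gamma_j\rangle\Big)=\pm\prod_{i<j}(z_i-z_j)^{(\gamma_i,\gamma_j)}\exp\Big(\sum_{n>0}\frac{(p_n)_{-n}}n\Big)\Big|\sum_j\gamma_j\Big\rangle,\qquad p_n=\sum_jz_j^n\gamma_j\in\mathfrak h.\tag{5}$$

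In particular, the generator of $T$ maps to a nonzero multiple of $|4\theta\rangle$ plus terms of energy above $16$. So $\Phi(F^rT)$ has no components of energy below $16-r$. Taking the component of energy $16-r$ defines a surjection $\operatorname{gr}T\to D_4$. It is an isomorphism, since both sides have dimension $249^4$.

Consequently $F^8T$ is the kernel of $\Phi_{\le7}$, the truncation of $\Phi$ to energy at most $7$. Hence
$$\dim(S/F^8S)_\mu=\sum_{r>8}\dim D_4[r]_\mu-\operatorname{rank}\big(\Phi_{\le7}|_{T'_\mu}\big).$$
The sum does not depend on $z$. It remains to show that the rank drops when $\sigma=0$.

**Step 2: an interpolation problem.** Every root satisfies $(\mu,\gamma)\le3$, with equality only for $\gamma=\varepsilon_0-\varepsilon_a$. Since $(\mu,\mu)=8$, the space $T'_\mu$ has a basis $\Xi$ consisting of the tensors $\bigotimes|\gamma_j\rangle$ in which $(\gamma_j)$ is a rearrangement of
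$$0,\qquad\varepsilon_0+\varepsilon_a+\varepsilon_b,\qquad\varepsilon_0-\varepsilon_a,\qquad\varepsilon_0-\varepsilon_b\qquad(1\le a<b\le8).$$

Let $\mathcal P$ be the space of polynomials in $(p_1,p_2,p_3)\in\mathfrak h^3$ of degree at most $3$, where $\deg p_n=n$. Since $|\mu\rangle$ has energy $4$, formula (5) shows that our rank equals the rank of the evaluation map $\mathcal P\to\mathbb C^\Xi$.

This map is polynomial in $z$. It is equivariant for the group $S_8$ permuting $\varepsilon_1,\dots,\varepsilon_8$. On each isotypic component, its rank at any $z$ is at most its generic rank. So it suffices to show that its rank on $\mathcal P^{S_8}$ is at least $9$ when $\sigma\ne0$, and at most $8$ when $\sigma=0$.

**Step 3: the invariants.** Let $x,y,z',z''$ be the parameters of the slots carrying the four weights displayed above, in that order. The $S_8$-orbits on $\Xi$ correspond to the twelve pairs $(x,y)$ of distinct roots of $P(t)=\prod(t-z_j)$.

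We have $z'+z''=-x-y$ and $z'^2+z''^2=\sigma-x^2-y^2$. An invariant is symmetric in $z',z''$. So a homogeneous invariant restricts to a homogeneous polynomial of the same degree in $x,y,\sigma$, where $\deg\sigma=2$. Direct computation gives
$$(\mu,p_n)=3\sum_jz_j^n-3x^n-y^n,\qquad (p_1,p_1)=\sigma+2xy+2y^2.\tag{6}$$

The polynomial
$$g=\frac{P(x)-P(y)}{x-y}=x^3+x^2y+xy^2+y^3-\frac\sigma2(x+y)+\text{const}$$
vanishes on the twelve pairs. Up to a scalar, it is the only polynomial of degree at most $3$ that does. Indeed, subtract a multiple of $g$ from such a polynomial to remove $y^3$. For each root $x$ of $P$, the result has degree at most $2$ in $y$ and has three zeros. So it is divisible by the quartic $P(x)$, and hence is zero.

*Suppose $\sigma\neq0$.* By (6), the invariants of degree at most $2$ give the functions
$$1,\quad 3x+y,\quad(3x+y)^2,\quad3x^2+y^2,\quad xy+y^2 .$$
The last three span all quadratic forms. Their products with $3x+y$, together with $3x^3+y^3$, span all cubic forms. The relation $g=0$ then gives $x+y$. We obtain all polynomials in $x,y$ of degree at most $3$, so the rank is at least $10-1=9$.

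*Suppose $\sigma=0$.* Up to a scalar, the only invariant of degree $1$ is $(\mu,p_1)$. So all our functions come from the $9$-dimensional space spanned by $1$, $3x+y$, and the quadratic and cubic forms. That space now contains $g$, so the rank is at most $8$. ∎

## 5. Proof of Theorem C in type C

By Corollary 3, it suffices to prove that $\dim V_{k,k}\le d^k$.

Let $\mathfrak g=\mathfrak{sp}(U)$, so that $d=\dim S^2U$. Let $u\in U$ be a highest weight vector, of weight $\theta/2$, and put $A=\mathbb C[t]/(t^k)$. The ideal $\mathfrak g\otimes t^k\mathbb C[t]$ kills the generator of $V_{k,k}$, and hence the whole module. So $V_{k,k}$ is a representation of the simply connected algebraic group $K=Sp(U\otimes A)$.

The stabilizer of $Au$ in $K$ is connected, with Lie algebra $\mathfrak p\otimes A$. By (1), if $gu=\lambda u$ with $\lambda\in A^\times$, then $gv=\lambda(0)^{2k}v$. Therefore $\pi(gu)=gv$ defines a morphism $\pi:Ku\to V_{k,k}$ satisfying
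$$\pi(\lambda w)=\lambda(0)^{2k}\pi(w)\qquad(\lambda\in A^\times).\tag{7}$$

The orbit $Ku$ is $\{w\in U\otimes A:w(0)\ne0\}$, whose complement has codimension at least $2$. So $\pi$ extends to a homogeneous polynomial map of degree $2k$ on $U\otimes A$. Equivalently, it is a linear map
$$\big(U^{\otimes2k}\otimes\mathbb C[t_1,\dots,t_{2k}]/(t_1^k,\dots,t_{2k}^k)\big)^{S_{2k}}\longrightarrow V_{k,k}.$$
This map is surjective because $v$ is cyclic. Differentiating (7) in $\lambda$ shows that it kills all multiples of the power sums $\sum_at_a^m$, $m\ge1$. Thus $V_{k,k}$ is a quotient of $(U^{\otimes2k}\otimes H)^{S_{2k}}$, where
$$H=\mathbb C[t_1,\dots,t_{2k}]\big/\big(t_1^k,\dots,t_{2k}^k,\ \text{symmetric polynomials without constant term}\big).$$

The Tanisaki ideal of the partition $(2^k)$ is generated by the elementary symmetric polynomials of positive degree in all the variables, together with those of degree $m\ge k$ in all variables but one. Its quotient is the permutation representation $\operatorname{Ind}_{(S_2)^k}^{S_{2k}}\mathbb C$ [T, GP]. Modulo the first set of generators, the second set consists of the $(-t_a)^m$. So this quotient is $H$, and Frobenius reciprocity gives
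$$\dim V_{k,k}\le\dim(S^2U)^{\otimes k}=d^k.\qquad∎$$

## 6. Proof of Theorem C in type A

Let $\mathfrak g=\mathfrak{sl}(U)$, where $U$ has basis $u_1,\dots,u_n$ and $f=E_{n1}$. Then $d+1=n^2$.

Let $G^j\subset D_k$ be the submodule generated by the vectors $f_{s_1}\cdots f_{s_j}v$ with all $s_a\ge k$. Put $g_j=\dim G^j/G^{j+1}$. Then $g_0=\dim V_{k,k}$ and $\sum_j g_j=n^{2k}$. This filtration and the shape of Lemma 6 follow ideas in [F]. Lemma 5 is a determinant argument in the style of Jantzen's sum formula.

Put $R_k=\mathbb C[x_1,\dots,x_k,y_1,\dots,y_k]^{S_k\times S_k}$, with augmentation ideal $R_k^+$, and
$$\mathcal E_k=(U[t]^{\otimes k})^{S_k}\otimes(U^*[t]^{\otimes k})^{S_k},\qquad\mathbf v=u_1^{\otimes k}\otimes(u_n^*)^{\otimes k}.$$
Here $x_a$ and $y_a$ denote the variable $t$ in the $a$-th copy of $U[t]$ and of $U^*[t]$. Thus $\mathcal E_k$ is a free $R_k$-module of rank $n^{2k}$ with a commuting action of $\mathfrak g[t]$. Let $Q_k$ be the submodule of $\mathcal E_k/R_k^+\mathcal E_k$ generated by $\mathbf v$, with $Q_0=\mathbb C$.

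**Lemma 5.** *We have $\sum_jj\,g_j\le k\,n^{2k-2}$. If equality holds, then $\dim Q_k=g_0$.*

*Proof.* Choose homogeneous elements $a_i\in\mathbf U(\mathfrak g[t])$ such that the $a_iv$ form a basis of $D_k$ adapted to the filtration $G^\bullet$. If $a_iv$ belongs to layer $j(i)$, we may take $a_i$ to end in $j(i)$ factors $f_s$ with $s\ge k$.

Let $M=R_k\mathbf U(\mathfrak g[t])\mathbf v$. Then $M/R_k^+M$ is a quotient of the local Weyl module $D_k$. By the graded Nakayama lemma, the $n^{2k}$ vectors $a_i\mathbf v$ generate $M$ over $R_k$. Let $\Delta\in R_k$ be their determinant in a basis of $\mathcal E_k$. We claim that, up to a nonzero constant,
$$\Delta=\rho^{\,n^{2k-2}},\qquad\text{where }\ \rho=\prod_{a,b}(x_a-y_b).\tag{8}$$

First, $u_1^{\otimes k}$ generates $(U[t]^{\otimes k})^{S_k}$. Indeed, the submodule it generates is stable under elementary matrices over $\mathbb C[t]$. So it contains $w^{\otimes k}$ for every $w\in U[t]$ with coprime coordinates. Such $w$ are Zariski dense among the vectors of any bounded degree, so their $k$-th powers span. The same argument applies to $U^*$.

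Put $p=\prod(t-x_a)$ and $q=\prod(t-y_b)$. Each fibre of $\mathcal E_k$ over $\operatorname{Spec}R_k$ is thus a tensor product of two cyclic modules, killed by $\mathfrak g\otimes(p)$ and $\mathfrak g\otimes(q)$ respectively. Where $\rho\ne0$, the Chinese remainder theorem shows that $\mathbf v$ generates the fibre. Since $\rho$ is irreducible in $R_k$, the determinant $\Delta$ is a nonzero constant times a power of $\rho$.

To find the exponent, fix distinct numbers $x_1,\dots,x_k,y_2,\dots,y_k$, set $y_1=x_1+\epsilon$, and work over $\mathcal O=\mathbb C[[\epsilon]]$. Then $\mathcal E_k$ becomes $U^{\otimes k}\otimes U^{*\otimes k}\otimes\mathcal O$. In the two factors at $x_1$ and $y_1$, the vector $u_1\otimes u_n^*$ generates
$$(\mathfrak g\otimes\mathcal O)\oplus\epsilon\,\mathcal O\cdot\mathrm{id}\ \subset\ U\otimes U^*\otimes\mathcal O .$$
By the Chinese remainder theorem, $M$ spans the tensor product of this submodule with all the other factors. That has colength $n^{2k-2}$, while $\rho$ vanishes to order one. This proves (8).

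Now specialize instead to $p=t^k$ and $q=t^k-\epsilon$. Then $\rho=(-\epsilon)^k$, so $\Delta$ vanishes to order $kn^{2k-2}$. For $s\ge k$, the element $f_s$ acts as $\epsilon\,(1\otimes f_{s-k})$. Hence $a_i\mathbf v$ is divisible by $\epsilon^{j(i)}$, which gives the inequality.

If equality holds, the vectors $\epsilon^{-j(i)}a_i\mathbf v$ form a basis at $\epsilon=0$. Those with $j(i)=0$ then form a basis of $Q_k$. ∎

**Lemma 6.** *For $1\le j\le k$ we have $g_j\ge\binom kj\dim Q_{k-j}$.*

*Proof.* We use the charge zero semi-infinite wedge space of $U[t^{\pm1}]$:
$$\mathcal F=\bigoplus_{l\ge0}\mathcal F_l,\qquad\mathcal F_l=\Lambda^l\big(U[t^{\pm1}]/U[t]\big)\otimes\Lambda^l\big(U^*[t^{\pm1}]/U^*[t]\big).$$
Here $\mathcal F_l$ consists of the states with $l$ particles and $l$ holes. An element of $\mathfrak g[t]$ acts on $\mathcal F_l$ by the natural action, plus a term in $\mathcal F_{l-1}$ in which a particle fills a hole. The ring $R_l$ acts on $\mathcal F_l$ and commutes with the natural action.

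Put $\psi_a=u_1t^{-a-1}$, $\psi_a^*=u_n^*t^{-a-1}$ and
$$w_l=(\psi_0\wedge\dots\wedge\psi_{l-1})\otimes(\psi_0^*\wedge\dots\wedge\psi_{l-1}^*).$$

*(a) Under the natural action, $w_l$ generates a copy of $Q_l$.* The element $\det(x_a^{-b})_{1\le a,b\le l}$ of $(\mathbb C[t^{\pm1}]/\mathbb C[t])^{\otimes l}$ is killed by the symmetric polynomials without constant term. It is not killed by the Vandermonde determinant, which spans the socle of the coinvariant algebra. So its annihilator is exactly the ideal generated by those symmetric polynomials. Multiplication by $\det(x_a^{-b})\det(y_a^{-b})$ therefore embeds $\mathcal E_l/R_l^+\mathcal E_l$ in $\mathcal F_l$, and sends $\mathbf v$ to $w_l$.

*(b) The image of $G^j$.* The vector $w_k$ is the wedge of a lattice stable under upper triangular currents. So it satisfies the Weyl module relations, and $v\mapsto w_k$ defines a homomorphism $D_k\to\mathcal F$.

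Put $l=k-j$. On monomials in the $\psi_a,\psi_b^*$ with $a,b<k$, an operator $f_s$ with $s\ge k$ acts only by removing pairs $\psi_a,\psi_b^*$ with $a+b+1=s$. So the generators of $G^j$ map onto a spanning set of a graded subspace $B\subset\mathcal F_l$, and $G^{j+1}$ maps into $\mathcal F_{<l}$. Thus $G^j/G^{j+1}$ surjects onto the submodule $\langle B\rangle\subset\mathcal F_l$ for the natural action.

*(c) $\dim B\ge\binom kj$.* The coordinates of $\frac1{j!}\big(\sum_{m\ge0}h_mf_{k+m}\big)^jw_k\in B$ are, up to sign, the $j\times j$ minors of the matrix $(h_{a+b+1-k})_{0\le a,b<k}$, where $h_m=0$ for $m<0$. The $\binom kj$ minors in the last $j$ rows are the Jacobi–Trudi determinants of distinct Schur functions. So they are linearly independent polynomials in the $h_m$, which proves (c).

*(d) $\dim\langle B\rangle\ge\dim B\cdot\dim Q_l$.* Under the residue pairing, the span of all monomials in the $\psi_a,\psi_b^*$ in $\mathcal F_l$ is the graded dual of the space of polynomials alternating in $x$ and in $y$. That space is free of rank one over $R_l$. So the span is the graded dual of $R_l$, with $w_l$ dual to $1$.

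Choose a basis $b_1,b_2,\dots$ of $B$ with $b_i\in R_l[m_i]^*$ and $m_1\le m_2\le\cdots$. There is $r_i\in R_l[m_i]$ with $r_ib_i=w_l$ and $r_ib_{i'}=0$ for $i'<i$. By (a), multiplication by $r_i$ maps $\langle b_1,\dots,b_i\rangle/\langle b_1,\dots,b_{i-1}\rangle$ onto $Q_l$. This proves (d), and the lemma follows. ∎

We now prove by induction on $k$ that $\dim Q_k=\dim V_{k,k}=d^k$, the case $k=0$ being trivial. Lemma 6 and the induction hypothesis give
$$\sum_j j\,g_j\ \ge\ \sum_{j=1}^kj\binom kjd^{k-j}=k(d+1)^{k-1}=k\,n^{2k-2}.$$
By Lemma 5, equality holds. Hence $g_j=\binom kjd^{k-j}$ for $1\le j\le k$, and $g_j=0$ for $j>k$. Therefore
$$\dim Q_k=g_0=(d+1)^k-\sum_{j=1}^k\binom kjd^{k-j}=d^k .$$
Corollary 3 completes the proof of Theorem C. ∎

## References

- [CV] V. Chari, R. Venkatesh, *Demazure modules, fusion products and Q-systems*, Comm. Math. Phys. 333 (2015); arXiv:1305.2523.
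- [F] E. Feigin, *The PBW filtration, Demazure modules and toroidal current algebras*, SIGMA 4 (2008), 070.
- [FB] E. Frenkel, D. Ben-Zvi, *Vertex Algebras and Algebraic Curves*, 2nd ed., AMS, 2004.
- [FeL] B. Feigin, S. Loktev, *On generalized Kostka polynomials and the quantum Verlinde rule*, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61–79.
- [FK] I. Frenkel, V. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980), 23–66.
- [FoL] G. Fourier, P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, Adv. Math. 211 (2007), 566–593.
- [G] H. Garland, *The arithmetic theory of loop algebras*, J. Algebra 53 (1978), 480–551.
- [GP] A. Garsia, C. Procesi, *On certain graded $S_n$-modules and the $q$-Kostka polynomials*, Adv. Math. 94 (1992), 82–138.
- [H] J. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.
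- [Ka] S. Kanade, *Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level 1 via combinatorics*, arXiv:2606.19234.
- [KL] D. Kus, P. Littelmann, *Fusion products and toroidal algebras*, Pacific J. Math. 278 (2015), 427–445. Our comments refer to the version arXiv:1411.5272.
- [KM] A. Khoroshkin, I. Makedonskyi, *On fusion product and N!/k-conjecture*, arXiv:2610.07461.
- [R] B. Ravinder, *Demazure modules, Chari–Venkatesh modules and fusion products*, SIGMA 10 (2014), 110; arXiv:1409.0274.
- [SRK] D. Setia, S. Rani, T. Khandai, *Filtration of tensor product of local Weyl modules for $\mathfrak{sl}_{n+1}[t]$*, arXiv:2405.11944.
- [SZ] B. Song, X. Zeng, *Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra*, arXiv:2606.14407.
- [T] T. Tanisaki, *Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups*, Tôhoku Math. J. 34 (1982), 575–585.
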